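\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\To}{\Rightarrow}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\lo}{\mathbf{LO}}

\title[Normal ptykes and $\Pi^1_2$-induction]{Normal ptykes and $\Pi^1_2$-induction:\\ a proof via rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

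\begin{abstract}
A.~Freund has proved, over $\aca_0$, that $\Pi^1_2$-induction along~$\mathbb N$ holds precisely when every normal $2$-ptyx has a dilator as a fixed point. His derivation of induction depends on a general construction that majorizes a given ptyx by a normal one. We give a short proof of the same equivalence in which no such construction is needed. The idea is to witness $\Pi^1_2$-statements by rank functions with values in a dilator. Since a rank function is bounded by its value at the root, the ptyx that searches for these witnesses is normal from the start.
\end{abstract}

\maketitle

\section{Introduction}

A number of axioms from reverse mathematics can be expressed by saying that some operation preserves well foundedness. The first example was arithmetical comprehension, which corresponds to ordinal exponentiation by work of J.-Y.~Girard~\cite{girard87} and J.~Hirst~\cite{hirst94}. Principles of induction correspond to fixed points. When normal functions are represented by Girard's dilators, the existence of derivatives is equivalent to $\Pi^1_1$-bar induction (A.~Freund and M.~Rathjen~\cite{freund-rathjen}), and the existence of single fixed points is equivalent to $\Pi^1_1$-induction along~$\mathbb N$ (Freund~\cite{freund-single}).

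In~\cite{freund-pilot}, Freund has lifted the last result to $2$-ptykes, which are uniform operations on dilators. Such an operation is called normal if it preserves embeddings onto initial segments (see Section~\ref{sect:prelim} for all definitions). His theorem says that $\aca_0$ proves the equivalence of
\begin{enumerate}[label=(\roman*)]
\item induction along $\mathbb N$ for $\Pi^1_2$-formulas,
\item the existence of a dilator $D\cong P(D)$ for each normal $2$-ptyx~$P$.
\end{enumerate}
One can replace~(ii) by the assertion that a certain canonical fixed point is a dilator, or by the weaker demand for a morphism $P(D)\To D$ into a dilator. We will prove all these equivalences, with the same definitions and over the same base theory (Theorem~\ref{thm:main}).

The substantial implication is the one from~(ii) to~(i). Let us recall how it is obtained in~\cite{freund-pilot}, which contains the only previous proof that we know of. A given $\Pi^1_2$-formula $\psi(n)$ is first translated into the statement that a predilator~$D^n$ is a dilator, by a construction of D.~Normann (see~\cite[Annex~8.E]{girard-part2}). A morphism from $D^n$ into a dilator~$E$ can then serve as a witness for~$\psi(n)$. The induction step is represented by a ptyx whose values are search trees: a branch would combine such a witness for $\psi(n)$ with a counterexample to~$\psi(n+1)$. There is no reason for this ptyx to be normal, as the first value of a morphism does not bound the later ones. For this reason, Section~4 of~\cite{freund-pilot} shows how to majorize an arbitrary ptyx by a normal one. This involves an analysis of the initial segments of a predilator in terms of a relation on its trace, the predilators that are induced by subsets of the trace, and a functorial sum over initial segments.

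We keep Freund's idea of a simultaneous search but change the witnesses. By the Kleene normal form theorem, there are finite linear orders $L^n_s$, which grow with the binary sequence~$s$, such that $\psi(n)$ says that the union of these orders along any infinite binary sequence is ill founded. Suppose that we have elements
\begin{equation*}
r(s)\in E(L^n_s)\quad\text{with}\quad r(t)<r(s)\text{ whenever $t$ properly extends $s$}.
\end{equation*}
We call such a family a ranking. If $E$ is a dilator, then a ranking witnesses~$\psi(n)$, because $E$ maps each of the unions to an ill founded order. The point is that all values of a ranking are bounded by the single element $r(\langle\rangle)\in E(\emptyset)$. So if an initial segment of $E$ contains this element, then it contains the entire ranking. Consequently, a tree that searches for a ranking and begins with the value $r(\langle\rangle)$ gives a normal ptyx as it stands.

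This removes the normalization of ptykes, together with the structure theory on which it rests. We also have no need for partial morphisms and their naturality conditions, for sums and successors of ptykes, or for the $\Pi^1_2$-completeness of dilators. What remains is one explicit ptyx~$P$ and one primitive recursion, which turns a morphism $P(E)\To E$ into rankings for all~$n$. Rankings are treated in Section~\ref{sect:rankings} and the ptyx in Section~\ref{sect:induction}. Section~\ref{sect:fixed-points} contains the easier implication from~(i) to~(ii), where the argument is a condensed form of Freund's.

\section{Dilators and ptykes}\label{sect:prelim}

This section collects the definitions that are needed to state the theorem. The notions go back to Girard~\cite{girard-pi2} (see also~\cite{girard-normann}), and we use their formalization from~\cite{freund-pilot}. Throughout the paper we work in~$\aca_0$ (see~\cite{simpson09}), where induction is available for arithmetical formulas with set parameters.

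We write $\lo$ for the category of linear orders on subsets of~$\mathbb N$ and order embeddings. Its full subcategory $\lo_0$ consists of the orders $m=\{0,\dots,m-1\}$. The image of a set $a$ under a function $f$ is denoted by~$f[a]$.

\begin{definition}
A \emph{predilator} is a functor $D:\lo_0\to\lo$ together with a finite set $\supp_X(\sigma)\subseteq X$ for each $\sigma\in D(X)$, such that all embeddings $f,g:X\to Y$ satisfy the following:
\begin{enumerate}[label=(\roman*)]
\item if $f\leq g$ holds pointwise, then so does $D(f)\leq D(g)$,
\item we have $\supp_Y(D(f)(\sigma))=f[\supp_X(\sigma)]$ for $\sigma\in D(X)$,
\item any $\tau\in D(Y)$ with $\supp_Y(\tau)\subseteq\rng(f)$ lies in $\rng(D(f))$.
\end{enumerate}
If $\lo_0$ is replaced by $\lo$ and the data are $\Delta^0_1$-definable, we speak of a \emph{class-sized predilator}. A \emph{morphism} $\mu:D\To E$ is a natural transformation. A morphism of predilators is a \emph{segment} if $\rng(\mu_m)$ is an initial segment of $E(m)$ for every~$m$.
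\end{definition}

Predilators (called coded predilators in~\cite{freund-pilot}) and their morphisms are represented by subsets of~$\mathbb N$, and both notions are arithmetical. The \emph{trace} of a predilator~$D$ and its \emph{extension} to an arbitrary order~$X$ are given by
\begin{align*}
\Tr(D)&:=\{(m,\sigma)\,|\,\sigma\in D(m)\text{ and }\supp_m(\sigma)=m\},\\
\overline D(X)&:=\{(a,\sigma)\,|\,a\subseteq X\text{ is finite and }(|a|,\sigma)\in\Tr(D)\}.
\end{align*}
One compares $(a,\sigma)$ and $(b,\tau)$ by comparing $D(e_a)(\sigma)$ and $D(e_b)(\tau)$ in $D(|a\cup b|)$, where $e_a$ and $e_b$ enumerate the positions that $a$ and $b$ occupy in the order~$a\cup b$. The pair $(a,\sigma)$ has support~$a$, and we put $\overline D(f)(a,\sigma):=(f[a],\sigma)$. We will often use that $\overline D(X)$ is literally a suborder of $\overline D(Y)$ when $X$ is a suborder of~$Y$. One calls $D$ a \emph{dilator} if $\overline D(X)$ is well founded for each well order~$X$. This is a $\Pi^1_2$-property.

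We take two standard facts about this representation for granted. They are due to Girard, and proofs in the present formalism are given in~\cite[Section~2]{freund-computable} and~\cite[Section~2]{freund-rathjen} (see~\cite[Section~5]{frw} for condition~(i)). Let $\en_a:|a|\to X$ denote the increasing enumeration of a finite set $a\subseteq X$.
\begin{enumerate}[label=(D\arabic*)]
\item The extension $\overline D$ is a class-sized predilator, and $(a,\sigma)\mapsto D(\en_a)(\sigma)$ is a natural isomorphism $\overline D(m)\cong D(m)$. If $D$ is the restriction of a class-sized predilator~$F$, then $(a,\sigma)\mapsto F(\en_a)(\sigma)$ is a natural isomorphism $\overline D(X)\cong F(X)$ on all of~$\lo$.
\item Any morphism $\mu:D\To E$ preserves supports. It extends to a morphism $\overline\mu:\overline D\To\overline E$ with $\overline\mu_X(a,\sigma):=(a,\mu_{|a|}(\sigma))$.
\end{enumerate}
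Since $\mu$ is natural, the isomorphisms from~(D1) identify $\overline\mu_m$ with~$\mu_m$. By~(D2) we get a function $\Tr(\mu):\Tr(D)\to\Tr(E)$ that sends $(m,\sigma)$ to $(m,\mu_m(\sigma))$. Its range is denoted by~$\rng(\mu)$. Let us put $\tr(a,\sigma):=(|a|,\sigma)$. For $d\in\overline D(X)$ and $e\in\overline E(X)$, the definitions immediately give
\begin{equation}\label{eq:trace}
\tr(\overline\mu_X(d))=\Tr(\mu)(\tr(d))\quad\text{and}\quad e\in\rng(\overline\mu_X)\Leftrightarrow\tr(e)\in\rng(\mu).
\end{equation}

\begin{lemma}\label{lem:segment}
If $\mu:D\To E$ is a segment, then $\rng(\overline\mu_X)$ is an initial segment of $\overline E(X)$ for every linear order~$X$.
\end{lemma}
\begin{proof}
For $X\in\lo_0$ this is the assumption. In general, two given elements of $\overline E(X)$ lie in $\overline E(c)$ for some finite $c\subseteq X$. The isomorphism $c\cong|c|$ transports them into $\overline E(|c|)$ without changing their order or their values under~$\tr$. By~\eqref{eq:trace}, these values determine whether the elements lie in the range of~$\overline\mu$.
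\end{proof}

On the next type level, we have the following notions.

\begin{definition}\label{def:ptyx}
A \emph{$2$-preptyx} is an endofunctor $P$ of predilators together with a finite set $\Supp_D(\rho)\subseteq\Tr(D)$ for each predilator $D$ and each $\rho\in\Tr(P(D))$, such that all morphisms $\mu:D\To E$ satisfy the following:
\begin{enumerate}[label=(\roman*)]
\item we have $\Supp_E(\Tr(P(\mu))(\rho))=\Tr(\mu)[\Supp_D(\rho)]$ for $\rho\in\Tr(P(D))$,
\item any $\rho\in\Tr(P(E))$ with $\Supp_E(\rho)\subseteq\rng(\mu)$ lies in $\rng(P(\mu))$.
\end{enumerate}
It is a \emph{$2$-ptyx} if it maps dilators to dilators, and it is \emph{normal} if it maps segments to segments.
\end{definition}

As in~\cite{freund-pilot}, the data of a preptyx are required to be $\Delta^0_1$-definable from their arguments, possibly with further number and set parameters. An assertion about all ptykes is thus a schema, with an instance for each choice of defining formulas.

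\section{Rank functions with values in a dilator}\label{sect:rankings}

In this section we introduce our witnesses for $\Pi^1_2$-statements and determine how they behave under morphisms. Until the end of Section~\ref{sect:induction}, we fix a $\Pi^1_2$-formula $\psi(n)$, which may contain parameters.

For a finite or infinite sequence $s$ and a number~$k$, we write $s{\restriction}k$ for the initial segment of length~$k$, and $s\sqsubset t$ means that $s$ is a proper initial segment of~$t$. Sets are identified with their characteristic functions. In the Kleene-Brouwer order, a sequence lies below its proper initial segments, and two sequences that disagree somewhere are compared at the first position where they do. We begin with a familiar normal form.

\begin{lemma}\label{lem:normal-form}
There is a $\Delta^0_1$-definable family of linear orders $L^n_s$ on the sets $\{0,\dots,\len(s)-1\}$, for $n\in\mathbb N$ and $s\in 2^{<\omega}$, such that $L^n_s$ is a suborder of $L^n_t$ for $s\sqsubset t$ and we have
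\begin{equation*}
\psi(n)\quad\Leftrightarrow\quad L^n_Z:=\textstyle\bigcup_{k\in\mathbb N}L^n_{Z{\restriction}k}\text{ is ill founded for every }Z\subseteq\mathbb N.
\end{equation*}
\end{lemma}
\begin{proof}
By the Kleene normal form theorem~\cite[Lemma~V.1.4]{simpson09}, we can write $\psi(n)$ as $\forall_Z\exists_f\forall_k\,\theta(Z{\restriction}k,f{\restriction}k,n)$ with a bounded formula~$\theta$. Fix a primitive recursive enumeration $t_0,t_1,\dots$ of $\mathbb N^{<\omega}$ without repetitions and with $\len(t_i)\leq i$. Call $i<\len(s)$ active if $\theta(s{\restriction}k,t_i{\restriction}k,n)$ holds for all $k\leq\len(t_i)$. Whether $i$ is active does not change when $s$ is extended. In $L^n_s$ we put the active numbers first, according to the Kleene-Brouwer order on the sequences~$t_i$. The other numbers follow in their usual order. Then $L^n_Z$ consists of a copy of the Kleene-Brouwer order on the tree
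\begin{equation*}
\{t\in\mathbb N^{<\omega}\,|\,\theta(Z{\restriction}k,t{\restriction}k,n)\text{ for all }k\leq\len(t)\},
\end{equation*}
followed by a suborder of~$\mathbb N$. By~\cite[Lemma~V.1.3]{simpson09}, it is ill founded precisely when this tree has an infinite branch.
\end{proof}

Let $u_0,u_1,\dots$ list $2^{<\omega}$ by length and, within each length, lexicographically. We have $u_0=\langle\rangle$ and $\len(u_i)\leq i$. The case $n=-1$ in the following definition will take care of the base of the induction.

\begin{definition}
Let $E$ be a predilator. For $n\in\mathbb N$, an \emph{$n$-ranking in $E$} is a non-empty finite or infinite sequence $r$ of elements $r_i\in\overline E(L^n_{u_i})$ such that all indices $i,j$ of $r$ satisfy
\begin{equation*}
u_i\sqsubset u_j\quad\To\quad r_j<r_i\text{ in }\overline E(L^n_{u_j}).
\end{equation*}
A \emph{$(-1)$-ranking in $E$} is a non-empty finite or infinite sequence in which each entry is a fixed new symbol~$\bot$.
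\end{definition}

Note that the inequality makes sense, as $\overline E(L^n_{u_i})$ is a suborder of $\overline E(L^n_{u_j})$. For $n\geq 0$, the first entry $r_0$ lies in $\overline E(0)$, independently of~$n$. Given a morphism $\mu:D\To E$ and a ranking $r$ in~$D$, we write $\mu r$ for the result of applying $\overline\mu$ to each entry, where $\bot$ is left unchanged. Part~(c) below is the reason for using rankings.

\begin{lemma}\label{lem:rankings}
The following holds for predilators $D,E$ and any morphism $\mu:D\To E$.
\begin{enumerate}[label=(\alph*)]
\item If $E$ is a dilator with an infinite $n$-ranking for some $n\geq 0$, then $\psi(n)$ holds.
\item If $r'$ is an $n$-ranking in $D$, then $\mu r'$ is an $n$-ranking in~$E$. An $n$-ranking $r$ in $E$ has this form whenever we have $\tr(r_i)\in\rng(\mu)$ for all entries $r_i\neq\bot$.
\item If $\mu$ is a segment, then an $n$-ranking $r$ in $E$ has this form as soon as we have $r_0\in\{\bot\}\cup\rng(\overline\mu_0)$.
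\end{enumerate}
\end{lemma}
\begin{proof}
(a) For any $Z\subseteq\mathbb N$, the entries that belong to $Z{\restriction}0,Z{\restriction}1,\dots$ form an infinite descending sequence in $\overline E(L^n_Z)$. As $E$ is a dilator, $L^n_Z$ must be ill founded.

(b) The components of $\overline\mu$ preserve and reflect inequalities. By~\eqref{eq:trace}, the assumption in the second claim provides a preimage in $\overline D(L^n_{u_i})$ for each entry $r_i\neq\bot$.

(c) For $n=-1$ there is nothing to show. For $n\geq 0$ and an index $i>0$, we have $r_i<r_0$ in $\overline E(L^n_{u_i})$, because of $u_0\sqsubset u_i$. Since $r_0$ lies in the range of~$\overline\mu$, the same holds for $r_i$, by Lemma~\ref{lem:segment}. We conclude by~\eqref{eq:trace} and~(b).
\end{proof}

\section{From fixed points to induction}\label{sect:induction}

We now define the normal preptyx that is associated with~$\psi$. It searches for a number~$n$, an $(n-1)$-ranking, and a counterexample to~$\psi(n)$. We will see that the premise of induction makes it a ptyx, while a fixed point that is a dilator yields the conclusion. The search for the counterexample is Normann's, and its combination with a search for a witness follows~\cite[Section~5]{freund-pilot}.

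\begin{definition}\label{def:P}
For a predilator $E$ and a linear order $X$, let $T_E(X)$ be the set of all sequences
\begin{equation*}
[n,r,s,x]:=\big\langle(r_0,n),(r_1,s_0,x_0),\dots,(r_k,s_{k-1},x_{k-1})\big\rangle
\end{equation*}
with $n,k\in\mathbb N$, such that $r=\langle r_0,\dots,r_k\rangle$ is an $(n-1)$-ranking in~$E$, the sequence $s=\langle s_0,\dots,s_{k-1}\rangle$ is binary, and $i\mapsto x_i$ is an embedding $x:L^n_s\to X$. We equip $T_E(X)$ with the Kleene-Brouwer order. Here entries at position~$0$ are compared in the lexicographic product
\begin{equation*}
(\{\bot\}\cup\overline E(0))\times\mathbb N,
\end{equation*}
where $\bot$ is least in the first factor. Sequences that agree at position~$0$ have the same~$n$. Their entries at a position $i>0$ are compared in the lexicographic product
\begin{equation*}
\overline E(L^{n-1}_{u_i})\times 2\times X,
\end{equation*}
with first factor $\{\bot\}$ in case $n=0$. For an embedding $f:X\to Y$ we set
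\begin{equation*}
T_E(f)([n,r,s,x]):=[n,r,s,f\circ x]\quad\text{and}\quad\supp_X([n,r,s,x]):=\rng(x).
\end{equation*}
Let $P_\psi(E)$ be the restriction of $T_E$ to $\lo_0$. Finally, the action on a morphism $\mu$ and the supports of trace elements are given by
\begin{align*}
P_\psi(\mu)_m([n,r,s,x])&:=[n,\mu r,s,x],\\
\Supp_E(m,[n,r,s,x])&:=\{\tr(r_i)\,|\,i\leq k\text{ and }r_i\neq\bot\}.
\end{align*}
\end{definition}

Membership in $T_E(X)$ and the order on this set are decided by finitely many tests in $E$, in $X$ and in the orders from Lemma~\ref{lem:normal-form}. Hence all data are $\Delta^0_1$-definable, uniformly in the parameters of~$\psi$.

\begin{proposition}\label{prop:normal}
Each $T_E$ is a class-sized predilator, and $P_\psi$ is a normal $2$-preptyx.
\end{proposition}
\begin{proof}
The values of $P_\psi(\mu)_m$ are admissible by Lemma~\ref{lem:rankings}(b). Both $T_E(f)$ and $P_\psi(\mu)_m$ leave $n$ and the length unchanged, and they act on the entries at each position by an order embedding. So they preserve the Kleene-Brouwer order. The two actions are clearly functorial. They commute because one affects only $x$ and the other only~$r$, which means that $P_\psi(\mu)$ is natural.

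If we have $f\leq g$, then each entry of $[n,r,s,f\circ x]$ is at most the corresponding entry of $[n,r,s,g\circ x]$, so that we get $T_E(f)\leq T_E(g)$. The conditions on supports hold since we have $\rng(f\circ x)=f[\rng(x)]$, and since an embedding with range inside $\rng(f)$ factors through~$f$. Thus $T_E$ is a class-sized predilator and $P_\psi$ is an endofunctor of predilators.

Consider a morphism $\mu:D\To E$. Condition~(i) of Definition~\ref{def:ptyx} follows from the equation in~\eqref{eq:trace}. For condition~(ii), assume that $\rho=(m,[n,r,s,x])\in\Tr(P_\psi(E))$ satisfies $\Supp_E(\rho)\subseteq\rng(\mu)$. Lemma~\ref{lem:rankings}(b) gives an $(n-1)$-ranking $r'$ in $D$ with $r=\mu r'$. In view of $\rng(x)=m$, the pair $(m,[n,r',s,x])$ lies in $\Tr(P_\psi(D))$, and it is mapped to~$\rho$.

To prove normality, assume that $\mu$ is a segment and that $[n,r,s,x]\in P_\psi(E)(m)$ lies below some element of $\rng(P_\psi(\mu)_m)$. A look at position~$0$ shows that $r_0$ is at most some element of $\{\bot\}\cup\rng(\overline\mu_0)$. As this set is an initial segment, it contains~$r_0$. By Lemma~\ref{lem:rankings}(c) we get $r=\mu r'$ for an $(n-1)$-ranking $r'$ in~$D$. Hence $[n,r,s,x]$ is the image of $[n,r',s,x]$ under $P_\psi(\mu)_m$.
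\end{proof}

The premise of induction ensures that the search cannot succeed:

\begin{proposition}\label{prop:ptyx}
If we have $\psi(0)$ and $\forall_n(\psi(n)\to\psi(n+1))$, then $P_\psi$ is a $2$-ptyx.
\end{proposition}
\begin{proof}
Let $E$ be a dilator and let $X$ be a well order. By~(D1), it suffices to refute the existence of a descending sequence $p_0>p_1>\dots$ in~$T_E(X)$. Note that all lexicographic products in Definition~\ref{def:P} are well orders.

We extract a branch by the usual argument. An arithmetical induction on~$k$ shows that some sequence $q_k$ of length $k$ is an initial segment of all but finitely many~$p_j$. Indeed, the $p_j$ are distinct, so that they eventually extend $q_k$ properly. From then on, their entries at position~$k$ are weakly decreasing in one fixed well order. They are thus eventually constant, which determines~$q_{k+1}$.

The sequences $q_k$ are unique and extend each other, and their union exists by arithmetical comprehension. Its components are a number~$n$, an infinite $(n-1)$-ranking in~$E$, a set $Z\subseteq\mathbb N$ and an embedding of $L^n_Z$ into~$X$. The embedding shows that $L^n_Z$ is well founded, so that $\psi(n)$ fails. Due to $\psi(0)$, we must have $n>0$. But now Lemma~\ref{lem:rankings}(a) yields $\psi(n-1)$, which contradicts the induction step.
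\end{proof}

Next, we show that a morphism $P_\psi(E)\To E$ turns each infinite $(n-1)$-ranking into an infinite $n$-ranking. To iterate this step, we use a single recursion on numbers for all $n$ at once, as Freund~\cite{freund-single} has done one type level below.

\begin{proposition}\label{prop:recursion}
If a predilator $E$ admits a morphism $\chi:P_\psi(E)\To E$, then there is an infinite $n$-ranking in $E$ for every $n\in\mathbb N$.
\end{proposition}
\begin{proof}
By (D1) and~(D2), we obtain a natural family of embeddings
\begin{equation*}
\hat\chi_X:T_E(X)\cong\overline{P_\psi(E)}(X)\xrightarrow{\ \overline\chi_X\ }\overline E(X).
\end{equation*}
Both $T_E$ and $\overline E$ send inclusions to inclusions. So naturality implies that $\hat\chi_Y$ extends $\hat\chi_X$ when $X$ is a suborder of~$Y$. Put $r^{-1}_i:=\bot$ for all~$i$. For $n\geq 0$ and $s=u_i$ of length~$k$, we set
\begin{equation*}
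r^n_i:=\hat\chi_{L^n_s}(p^n_s)\quad\text{with}\quad p^n_s:=[n,\langle r^{n-1}_0,\dots,r^{n-1}_k\rangle,s,\id],
\end{equation*}
where $\id$ is the identity on~$L^n_s$. To make this meaningful in advance, we agree that $\hat\chi_X(p)=\bot$ for $p\notin T_E(X)$. On finite orders~$X$, the map $(X,p)\mapsto\hat\chi_X(p)$ is then a total function on codes, which exists as a set. Because of $k\leq i$, the finite list $\langle r^n_0,\dots,r^n_i\rangle$ is computed from $\langle r^{n-1}_0,\dots,r^{n-1}_i\rangle$. Hence the entire family $(r^n_i)$ exists by primitive recursion.

We show by arithmetical induction on $n\geq -1$ that $r^n=(r^n_i)_{i\in\mathbb N}$ is an $n$-ranking. For $n=-1$ this holds by definition. If $r^{n-1}$ is an $(n-1)$-ranking, then we have $p^n_s\in T_E(L^n_s)$ for all~$s$, and hence $r^n_i\in\overline E(L^n_{u_i})$ for all~$i$. For $s=u_i\sqsubset u_j=t$ we have $p^n_s\sqsubset p^n_t$, so that $p^n_t<p^n_s$ holds in $T_E(L^n_t)$. It follows that we have
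\begin{equation*}
r^n_j=\hat\chi_{L^n_t}(p^n_t)<\hat\chi_{L^n_t}(p^n_s)=\hat\chi_{L^n_s}(p^n_s)=r^n_i
\end{equation*}
in $\overline E(L^n_t)$, which completes the induction.
\end{proof}

The harder half of the equivalence is now immediate.

\begin{theorem}[$\aca_0$]\label{thm:induction}
Suppose that, for each normal $2$-ptyx $P$, there is a dilator $E$ with a morphism $P(E)\To E$. Then induction along $\mathbb N$ holds for all $\Pi^1_2$-formulas.
\end{theorem}
\begin{proof}
Assume $\psi(0)$ and $\forall_n(\psi(n)\to\psi(n+1))$ for given values of the parameters. By Propositions~\ref{prop:normal} and~\ref{prop:ptyx}, the hypothesis applies to~$P_\psi$. The resulting dilator has an infinite $n$-ranking for each~$n$, by Proposition~\ref{prop:recursion}. From Lemma~\ref{lem:rankings}(a) we get $\forall_n\psi(n)$.
\end{proof}

\section{From induction to fixed points}\label{sect:fixed-points}

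In this section we recall the canonical fixed point $D_P$ of a preptyx and complete the proof of the equivalence. The construction and the line of argument are those of~\cite[Section~6]{freund-pilot}. We work directly with supports, so that no general theory of direct limits is required.

Given a $2$-preptyx $P$, let $D^0_P$ be the predilator whose values are empty, and let $\nu^0:D^0_P\To P(D^0_P)$ be the empty morphism. By recursion we put
\begin{equation*}
D^{n+1}_P:=P(D^n_P)\quad\text{and}\quad\nu^{n+1}:=P(\nu^n):D^{n+1}_P\To D^{n+2}_P.
\end{equation*}
These sequences exist in~$\aca_0$. Indeed, the $\Delta^0_1$-definition of $P$ provides oracle programs that compute $P(D)$ and $P(\mu)$ whenever $D$ is a predilator and $\mu$ is a morphism. By composing programs, we get a primitive recursive sequence of indices for the $D^n_P$ and~$\nu^n$, relative to the parameters of~$P$. An arithmetical induction shows that the indices describe total functions, which code predilators and morphisms between them. Arithmetical comprehension collects these into one set.

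We define $D_P$ as the union of this chain, where each element is named by its first occurrence.

\begin{definition}
For a $2$-preptyx $P$ we set
\begin{equation*}
D_P(m):=\{(n,\sigma)\,|\,n>0\text{ and }\sigma\in D^n_P(m)\setminus\rng(\nu^{n-1}_m)\}.
\end{equation*}
Let $\mu^n_m:D^n_P(m)\to D_P(m)$ send $\sigma$ to the unique pair $(l,\tau)\in D_P(m)$ with $l\leq n$ and $\sigma=\nu^{n-1}_m\circ\dots\circ\nu^l_m(\tau)$, where the composition is the identity for $l=n$. The order, the action on embeddings and the supports of $D_P$ are transported from the predilators $D^n_P$ along the maps~$\mu^n_m$.
\end{definition}

The maps $\mu^n_m$ are injective and satisfy $\mu^{n+1}_m\circ\nu^n_m=\mu^n_m$, and their ranges exhaust~$D_P(m)$. The transported structure does not depend on the stage, since the $\nu^n$ are morphisms and thus preserve supports. Each instance of an axiom for predilators involves finitely many elements, so that it is inherited from a single~$D^n_P$. Hence $D_P$ is a predilator with morphisms $\mu^n:D^n_P\To D_P$.

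\begin{proposition}\label{prop:fixed-point}
Any $2$-preptyx $P$ satisfies $P(D_P)\cong D_P$.
\end{proposition}
\begin{proof}
As morphisms preserve supports, $\Tr(D_P)$ is the increasing union of the sets $\rng(\mu^n)$. For $\rho\in\Tr(P(D_P))$, the finite set $\Supp_{D_P}(\rho)$ is thus contained in some $\rng(\mu^n)$, which gives $\rho\in\rng(P(\mu^n))$. By~\eqref{eq:trace} and~(D1), it follows that the ranges of the maps $P(\mu^n)_m$ exhaust $P(D_P)(m)$. We also have $P(\mu^{n+1})\circ\nu^{n+1}=P(\mu^n)$. So the two families
\begin{equation*}
P(\mu^n):D^{n+1}_P\To P(D_P)\quad\text{and}\quad\mu^{n+1}:D^{n+1}_P\To D_P
\end{equation*}
exhibit $P(D_P)$ and $D_P$ as unions of the same chain. Since any two elements come from a common stage, the assignment $P(\mu^n)_m(\sigma)\mapsto\mu^{n+1}_m(\sigma)$ is a well defined order isomorphism. It is natural in $m$ because $P(\mu^n)$ and $\mu^{n+1}$ are.
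\end{proof}

We can now derive Freund's theorem~\cite[Theorem~6.7]{freund-pilot}. As explained after Definition~\ref{def:ptyx}, the statements in it are schemas.

\begin{theorem}\label{thm:main}
Over $\aca_0$, each of the following implies the others:
\begin{enumerate}[label=(\roman*)]
\item induction along $\mathbb N$ holds for all $\Pi^1_2$-formulas,
\item for each normal $2$-ptyx $P$, the predilator $D_P$ is a dilator,
\item for each normal $2$-ptyx $P$, there is a dilator $D$ with $P(D)\cong D$,
\item for each normal $2$-ptyx $P$, there is a dilator $D$ with a morphism $P(D)\To D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:fixed-point} leads from~(ii) to~(iii), which trivially implies~(iv). Theorem~\ref{thm:induction} leads from~(iv) to~(i). It remains to deduce~(ii) from~(i).

Let $P$ be a normal $2$-ptyx. The empty predilator $D^0_P$ is a dilator, and $P$ preserves dilators. So $\Pi^1_2$-induction shows that every $D^n_P$ is a dilator. The empty morphism $\nu^0$ is a segment, and $P$ preserves segments. So arithmetical induction shows that the morphisms $\nu^n$ and their finite compositions are segments.

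It follows that each $\mu^n$ is a segment. Indeed, consider an inequality $\sigma<\mu^n_m(\tau)$ in $D_P(m)$, and write $\sigma=\mu^l_m(\sigma')$ with $l>n$. For the segment $\nu:=\nu^{l-1}\circ\dots\circ\nu^n$ we have $\mu^l\circ\nu=\mu^n$ and hence $\sigma'<\nu_m(\tau)$. This yields $\sigma'\in\rng(\nu_m)$ and then $\sigma\in\rng(\mu^n_m)$.

Finally, let $X$ be a well order and suppose that $e_0>e_1>\dots$ is a descending sequence in $\overline{D_P}(X)$. Pick an $n$ with $\tr(e_0)\in\rng(\mu^n)$. By~\eqref{eq:trace} and Lemma~\ref{lem:segment}, the whole sequence lies in the range of the embedding $(\overline{\mu^n})_X$. Its preimage is a descending sequence in $\overline{D^n_P}(X)$, which is impossible because $D^n_P$ is a dilator.
\end{proof}

\end{document}
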